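\documentclass{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\PP}{\mathbf P}

\title{Nearly Anticanonical Curves on Rational Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14C20, 14J26; Secondary 14J60}
\keywords{Rational surface, nef divisor, irregularity, base points, adjunction}

\begin{document}

\begin{abstract}
The sharp bound $h^1(F)\le\max(0,K\cdot F+1)$ is obtained for every nef and big divisor $F$ on every smooth projective rational surface. The irregularity and the base locus of $F$ are then determined by restriction to curves of arithmetic genus one and to bisections of rulings. This is done whenever $K\cdot F\le0$, and for each positive value of $K\cdot F$ once $F^2$ exceeds an explicit threshold, which is shown to be best possible. No anticanonical divisor is required, and the characteristic is arbitrary.
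\end{abstract}

\maketitle

\section{Introduction}

We study the irregularity $h^1(X,F)$ and the base locus of a numerically effective (nef) class $F$ on a smooth projective rational surface $X$, the ground field being algebraically closed of any characteristic. When $X$ has an effective anticanonical divisor $D$, both were determined by Harbourne \cite[Theorem III.1]{H}. The governing number is
\[k=K_X\cdot F,\]
which on such a surface is never positive. The class $F$ is regular if $k<0$ and base point free if $k<-1$. If $k=0<F^2$, then $h^1(X,F)$ is $1$ or $0$ according as $F$ is trivial on $D$ or not. In general, however, there is no $D$, and $k$ takes both signs.

Earlier work without an anticanonical divisor has mostly concerned large multiples of $F$, or classes of a particular kind. Testa, V\'arilly-Alvarado and Velasco \cite{TVV} show that nef classes are semiample when $-K_X$ is big. Laface and Testa \cite{LT} prove semiampleness when $k<0$, and also when $-K_X$ is not effective but has an effective multiple. Laface, Ugaglia and Vilches \cite{LUV} characterize the nef and big classes whose large multiples are irregular. Epema \cite{E} studies surfaces with canonical hyperplane sections, which give examples with $k=0$, and Ellia and Peskine \cite{EP} treat plane curves through a finite set of points. Here $F$ itself is studied, $X$ is any rational surface, and $k$ may be positive.

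Section II collects facts on adjoint classes, curves and rank two bundles. Section III contains the main result, Theorem~\ref{main}. It bounds $h^1(X,F)$ optimally for all $k$. It also determines $h^1(X,F)$ and the base locus throughout Harbourne's range $k\le0$, and in an optimal range of $F^2$ for each $k>0$. We use Reider's method \cite{R}, applied to a class that need not be nef as in \cite{S} and \cite{T}, together with the minimal subcurve argument of \cite{CFHR}. The additional ingredient is adjunction, applied both to $F$ and to the curve that Reider's method produces. It eliminates $K_X^2$ from the estimates and identifies the curve.

The following consequence of Section III is a sample. (A \emph{curve} is a nonzero effective divisor, possibly reducible or nonreduced. We identify invertible sheaves with divisor classes, and write $h^i(A,F)$ for $h^i(A,F|_A)$.) Call a curve $A$ \emph{nearly anticanonical} if $K_X+A$ meets each component of $A$ nonnegatively but is not big.

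\begin{theorem}\label{intro}
Let $F$ be a nef and big class on a smooth projective rational surface $X$, and let $k=K_X\cdot F$. Then
\[h^1(X,F)\le\max(0,k+1),\]
and equality occurs for every $k\geq0$. If $h^1(X,F)>0$, and if $k=0$ or $F^2>(k+2)^2$, then $h^1(X,F)=h^1(A,F)$ for a nearly anticanonical curve $A$. For every $k\ge1$ this last assertion fails for some ample $F$ with $F^2=(k+2)^2$.
\end{theorem}

We prove this near the end of Section III. Its force comes from the scarcity of nearly anticanonical curves. After contracting curves disjoint from $A$, such a curve is an anticanonical divisor, or a divisor of arithmetic genus one on a blowing up of a surface with nef anticanonical class of square zero, or a bisection of a ruling. In each case $h^1(A,F)$ is given by a simple formula (Lemma~\ref{formula}). The bisections are needed already for $k=0$: there are irregular nef and big classes orthogonal to $K_X$ that do not come from any anticanonical surface.

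\section{Results on adjoints, curves and bundles}

Throughout, $X$ is a smooth projective rational surface and $K=K_X$. Linear and numerical equivalence agree on $X$. Some ample class meets $K$ negatively, so $h^2(X,D)=0$ for every pseudo-effective $D$. With $p_a(D)=1+D\cdot(D+K)/2$, Riemann--Roch reads
\[\chi(D)=1+(D^2-K\cdot D)/2,\qquad \chi(K+D)=p_a(D).\]
A big class meets every nonzero nef class positively. A \emph{ruling} is the fiber class of a morphism $X\to\PP^1$ whose general fiber is a smooth rational curve.

For $D$ nef, we say that $X$ is \emph{$D$-minimal} if $D$ meets every $(-1)$-curve positively. Successively contracting $(-1)$-curves orthogonal to $D$ gives a $D$-minimal model, from which $D$ is pulled back. Pulling back preserves $h^i(D)$, $D^2$ and $K\cdot D$, and replaces the base locus by its inverse image. So nothing is lost by assuming minimality. The first lemma is standard adjunction theory.

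\begin{lemma}\label{adj}
Let $D\ne0$ be nef, and let $X$ be $D$-minimal.
\begin{itemize}
\item[(a)] Either $K+D$ is nef, or $X$ is $\PP^2$ or a Hirzebruch surface. If $K+D$ is effective, and in particular if $p_a(D)\ge1$, then $K+D$ is nef.
\item[(b)] If $D^2>0$, then $p_a(D)\ge0$, with equality only if $X$ is $\PP^2$ or a Hirzebruch surface.
\item[(c)] If $D^2=K\cdot D=0$, then $K^2=0$, $-K$ is effective, and $D=-sK$ for an integer $s>0$.
\item[(d)] If $D^2=0>K\cdot D$, then $D$ is a multiple of a ruling.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $K+D$ is not nef, the cone theorem gives a $K$-negative extremal ray on which it is negative. Unless $X$ is $\PP^2$ or a $\PP^1$-bundle, such a ray is spanned by a $(-1)$-curve \cite{M}, and minimality excludes this. If $K+D$ is effective and negative on an integral curve $\Gamma$, then $\Gamma^2<0$ and $K\cdot\Gamma<0$, so again $\Gamma$ is a $(-1)$-curve. Finally, $h^0(K+D)\ge p_a(D)$.

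(b) If $K+D$ is nef, then $p_a(D)\ge1$. On $\PP^2$ or a Hirzebruch surface, a nef and big class contains an integral curve.

(c) By (a), $K+D$ is nef. It is orthogonal to $D$, so by the Hodge index theorem $K$ is proportional to $D$. Hence $K^2=0$ and $h^0(-K)\ge1$. Moreover, $X$ contains a $(-1)$-curve $E$, and $D=-(D\cdot E)K$.

(d) Here $(K+D)\cdot D<0$, so $X$ is a Hirzebruch surface, where the assertion is clear.
\end{proof}

Call a curve $A$ \emph{admissible} if $(K+A)\cdot\Gamma\ge0$ for each integral component $\Gamma$ of $A$.

\begin{lemma}\label{adm}
Let $A$ be admissible. Then $K+A$ is effective, and there is a birational morphism $\pi:X\to Y$ onto a smooth surface, an isomorphism near $A$, such that $K_Y+A$ is nef.
\end{lemma}

\begin{proof}
We have $h^0(K+A)\ge p_a(A)\ge1$. An integral curve on which $K+A$ is negative therefore has negative square, and it is not a component of $A$. So it is a $(-1)$-curve disjoint from $A$. Contract it and repeat.
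\end{proof}

Put $P_A=\pi^*(K_Y+A)$. Then $K+A=P_A+R_A$, where $R_A$ is an effective divisor whose support is the exceptional locus of $\pi$. This is the Zariski decomposition of $K+A$. We have $P_A\cdot A=2p_a(A)-2\ge0$, and for nef $F$,
\begin{equation}\label{basic}
F\cdot P_A=K\cdot F+F\cdot A-F\cdot R_A\le K\cdot F+F\cdot A .
\end{equation}
An admissible curve $A$ is nearly anticanonical exactly when $P_A^2=0$. In that case $K\cdot P_A=-A\cdot P_A\le0$, so Lemma~\ref{adj} leaves three types:
\begin{itemize}
\item[(I)] $P_A=0$. Then $A$ is an anticanonical divisor of $Y$, and $p_a(A)=1$.
\item[(II)] $P_A$ is the pullback of $-sK_W$, $s\ge1$, under a birational morphism to a surface $W$ with $-K_W$ nef and $K_W^2=0$. Again $p_a(A)=1$.
\item[(III)] $P_A=sC$, with $s\ge1$ and $C$ a ruling. Then $A\cdot C=2$ and $p_a(A)=s+1$.
\end{itemize}

Let $F$ be nef. We call a curve $A$ \emph{$F$-special} if $F|_A\cong\omega_A(-\xi)$ for an effective, possibly zero, Cartier divisor $\xi$ on $A$. Then $h^1(A,F)>0$, and $\xi$ has length $(K+A-F)\cdot A$. Also $K+A-F$ is nonnegative on every component of $A$, so $A$ is admissible.

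\begin{lemma}\label{formula}
Let $A$ be $F$-special and nearly anticanonical. In types {\rm(I)} and {\rm(II)}, $\xi=0$, $F\cdot A=0$ and $h^1(A,F)=h^0(X,P_A)$. In type {\rm(III)},
\[h^1(A,F)=1+\ell-\min(\ell',s+1),\]
where $\ell$ is the length of $\xi$, and $\ell'$ is the length of its scheme-theoretic image in $\PP^1$ under the ruling.
\end{lemma}

\begin{proof}
The sequence $0\to K_Y\to\cI_\xi(K_Y+A)\to F|_A\to0$ gives
\[h^1(A,F)=1+h^1(Y,\cI_\xi(K_Y+A)).\]
In the first two types $\xi$ has length $-F\cdot A\le0$, and $\chi(P_A)=1$. In the third, $\cI_\xi(sC)$ has $\chi=s+1-\ell$, $h^0=\max(0,s+1-\ell')$ and $h^2=0$.
\end{proof}

In type (I) this number is $1$. In type (II) it is $1+\lfloor s/\tau\rfloor$ by \cite[Theorem III.1]{H}, where $\tau\le\infty$ is the order of the restriction of $K_W$ to an anticanonical divisor of $W$.

Say that two points are \emph{linked} if they are equal, or lie on a connected curve orthogonal to $F$. A section of $F$ that vanishes at a point vanishes at all points linked to it. The next lemma adapts the automatic adjunction of \cite{CFHR}.

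\begin{lemma}\label{sub}
Let $F$ be nef and let $A_0$ be a curve.
\begin{itemize}
\item[(a)] Every nonzero linear form on $H^1(A_0,F)$ factors through $H^1(A,F)$ for some $F$-special curve $A\le A_0$. In particular, $K+A_0$ is effective if $h^1(A_0,F)>0$.
\item[(b)] If $x\in A_0$ is a base point of $F|_{A_0}$, then there is an admissible curve $A\le A_0$ with $F\cdot A\le2p_a(A)-1$, such that $F|_A$ has a base point linked to $x$.
\end{itemize}
\end{lemma}

\begin{proof}
For a component $\Gamma$ of a curve $A$ we have the sequence
\begin{equation}\label{omega}
0\to\omega_{A-\Gamma}\to\omega_A\to\omega_A|_\Gamma\to0 .
\end{equation}

(a) Take a minimal $A\le A_0$ such that the form factors through $H^1(A,F)$. By duality the form is a section of $\omega_A(-F)$. By \eqref{omega} and minimality, this section vanishes identically on no component, so $A$ is $F$-special. The last assertion follows from Lemma~\ref{adm}.

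(b) Take a minimal $A\le A_0$ such that $F|_A$ has a base point $y$ linked to $x$. For $B\le A$, let $\cF_B\subseteq F|_B$ be the subsheaf of sections vanishing at $y$; it is all of $F|_B$ if $y\notin B$. By duality, $y$ is a base point of $F|_B$ if and only if some map $\cF_B\to\omega_B$ does not extend to $F|_B$. Choose such a map $\phi$ for $B=A$.

Any map from $\cF_A$ to an invertible $\cO_B$-module factors through $\cF_B$: this is clear away from $y$, and the target has no nonzero sections of finite support. If $\phi$ had zero image in $\omega_A|_\Gamma$, it would thus come from a map $\cF_{A-\Gamma}\to\omega_{A-\Gamma}$ that does not extend, contrary to minimality. Hence $\phi$ is injective with finite cokernel, and so is each induced map $\cF_\Gamma\to\omega_A|_\Gamma$. Comparing Euler characteristics gives
\[F\cdot A-1\le(K+A)\cdot A,\qquad F\cdot\Gamma-\epsilon\le(K+A)\cdot\Gamma,\]
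where $\epsilon=1$ if $y\in\Gamma$ and $\epsilon=0$ otherwise.

Suppose that $(K+A)\cdot\Gamma<0$. Then $y\in\Gamma$, $F\cdot\Gamma=0$ and $(K+A)\cdot\Gamma=-1$. For $B=A-\Gamma$ we get $B\cdot\Gamma=1-2p_a(\Gamma)\ne0$, so $B\cap\Gamma$ is nonempty. Also $(F-B)|_\Gamma$ has degree $2p_a(\Gamma)-1$, so its $H^1$ vanishes, and every section of $F|_B$ lifts to $A$. The lift vanishes at $y$, hence along $\Gamma$. Thus each point of $B\cap\Gamma$ is a base point of $F|_B$ linked to $x$, contrary to minimality.
\end{proof}

We also need a form of Bogomolov's inequality. On a rational surface, the familiar Riemann--Roch argument for endomorphisms proves it in all characteristics.

\begin{lemma}\label{bog}
Let $\cE$ be a rank two bundle on $X$ with $\delta=c_1^2-4c_2\ge-2$, and let $H$ be nef with $K\cdot H\le0$. Then there is a sequence
\[0\to M\to\cE\to\cI_Q(c_1-M)\to0,\]
with $M$ invertible and $Q$ finite, such that $(2M-c_1)\cdot H\ge0$. Moreover, $(2M-c_1)^2=\delta+4\operatorname{length}Q$.
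\end{lemma}

\begin{proof}
Since $\chi(\cE\otimes\cE^\vee)=4+\delta\ge2$, there is a nonscalar endomorphism of $\cE$ or a nonzero map $\cE\to\cE(K)$. In the first case subtract an eigenvalue, and in the second note that $h^0(2K)=0$. We obtain a map $\cE\to\cE(L)$ of generic rank one, with $L=0$ or $L=K$.

Let $M_1$ be its kernel and $M_2+L$ the saturation of its image. Both $M_i$ are saturated invertible subsheaves of $\cE$, and $M_1+M_2+L-c_1$ is effective. Hence $(M_1+M_2-c_1)\cdot H\ge0$, and one of the $M_i$ serves as $M$. The last formula follows from $c_2=M\cdot(c_1-M)+\operatorname{length}Q$.
\end{proof}

\section{Results on nef classes}

Let $F$ be nef and $k=K\cdot F$. If $F\neq0$ and $F^2=k=0$, then an $F$-minimal model is anticanonical by Lemma~\ref{adj}(c), and \cite{H} applies. Two families indicate what to expect otherwise.

For the first, resolve a general pencil of plane cubics, and let $C$ be the fiber class. Blow up $k+1$ points of a section, where $k\geq0$, and let $S$ be its proper transform. For $r\ge k+2$ the class $F=rC+S$ is nef and big, with $K\cdot F=k$, $\chi(F)=r-k$ and $h^0(F)\ge r+1$. So $h^1(F)\ge k+1$. The member $k=0$ appears in \cite[Theorem III.1(c)]{H}.

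For the second, blow up the base points of a general pencil of curves of bidegree $(2,s+2)$ on $\PP^1\times\PP^1$, where $s\ge1$. Let $A$ be the class of the pencil and $C$ the ruling with $A\cdot C=2$, so that $K=sC-A$. For $1\le j\le s$, the class $F=A+jC$ is big and base point free, with $k=2(s-j)$ and $h^0(F)\ge2j+2$. So $h^1(F)\ge k/2+1$. For $j=s$ we have $k=0$ and $h^1(F)>0$. Yet $-K$ is negative on the nef class $A$, and the surface is $F$-minimal because $K+F$ is nef.

Both families turn out to be extremal.

\begin{theorem}\label{main}
Let $F$ be a nef class on an $F$-minimal smooth projective rational surface $X$, and let $k=K\cdot F$. In {\rm(a)} assume $(F^2,k)\ne(0,0)$, and in {\rm(b)--(e)} assume $F^2>0$.
\begin{itemize}
\item[(a)] We have $h^1(X,F)\le\max(0,k+1)$. For $k\ge1$, equality holds if and only if $F=rC+S$, where $C$ is the fiber class and $S$ is a section of a fibration in curves of arithmetic genus one. Moreover, $h^1(X,F)\le\max(0,k/2+1)$ unless $|F|$ is composed with a pencil $|C|$ such that $F\cdot C\le1$.

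\item[(b)] Suppose that $k\le0$ or $F^2>(k+2)^2$. Then $h^1(X,F)>0$ if and only if there is an $F$-special nearly anticanonical curve $A$. In that case $h^1(X,F)$ is the maximum, over these curves, of the numbers $h^1(A,F)$ given by Lemma~\ref{formula}.

\item[(c)] Suppose that $k\le0$ or $F^2>(k+3)^2+1$. Then $x$ is a base point of $|F|$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $x$ is linked to a base point of $F|_A$, for some nearly anticanonical curve $A$ with $F\cdot A\le2p_a(A)-1$;
\item[(ii)] $k=0$, $F-K=2B$, and $x$ is the scheme-theoretic intersection of two members of $|B|$.
\end{itemize}
Neither occurs if $k\le-2$.

\item[(d)] Suppose that $k=0$. Then $h^1(X,F)>0$ if and only if $|F-K|$ has a disconnected member, and if and only if one of the following holds:
\begin{itemize}
\item[(i)] $F$ is trivial on some $A\in|-K|$;
\item[(ii)] $F=-K+nC$ for a ruling $C$, and $F-sC$ is trivial on some $A\in|-K+sC|$ with $1\le s\le n/2$.
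\end{itemize}
In case {\rm(ii)}, $|F|$ is base point free and $-K$ is not pseudo-effective.

\item[(e)] Suppose that $k=1$. Then $h^1(X,F)>0$ if and only if there is an $F$-special nearly anticanonical curve, or $F-K=2B$ where $|B|$ has two disjoint members.
\end{itemize}
\end{theorem}

The proof is assembled after the lemmas below, and Example~\ref{sharp} shows that neither threshold can be lowered. We first draw two corollaries. The first applies, for instance, to all Coble surfaces.

\begin{corollary}
If $-K_X$ is pseudo-effective, then every irregular nef class on $X$ is pulled back from an anticanonical surface by a birational morphism.
\end{corollary}

\begin{proof}
Let $F$ be such a class, and pass to an $F$-minimal model. There $-K$ is still pseudo-effective, so $k\le0$, and $k=0$ by Theorem~\ref{main}(a). Apply Lemma~\ref{adj}(c) if $F^2=0$, and Theorem~\ref{main}(d) if $F^2>0$.
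\end{proof}

\begin{corollary}
Let $F$ be ample, with $k\ge0$ and $F^2>(k+2)^2$. If $F\cdot C>k+2$ for every ruling $C$, then $h^1(X,F)=0$.
\end{corollary}

\begin{proof}
Otherwise take $A$ as in Theorem~\ref{main}(b). Since $F\cdot A>0$, it has type (III), and \eqref{basic} gives $sF\cdot C\le k+2s$.
\end{proof}

We begin with the bound. The use of Clifford's theorem on the moving part is classical; see \cite{Xu} for related inequalities of Noether type.

\begin{lemma}\label{bound}
Part {\rm(a)} of Theorem~\ref{main} holds.
\end{lemma}

\begin{proof}
Write $h^i=h^i(X,F)$, so that
\begin{equation}\label{rr}
h^1=h^0-1+(k-F^2)/2 .
\end{equation}
If $F=rC+S$ as in the statement, then $h^0\ge r+1$ and $F^2+k=2r-2$, so $h^1\ge k+1$.

For the upper bounds we may assume $h^1>0$. An estimate $h^1\le k/2+1$ then forces $k\ge0$ and $h^1\le k+1$, the latter strictly if $k\ge1$. Such an estimate therefore settles any case in which it holds. By \eqref{rr} it holds if $h^0\le1$. Otherwise, blow up base points until $|F|=|M|+N$, with $N$ the fixed part and $|M|$ base point free.

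Suppose that $h^1(M)=0$. Then $N\ne0$ and $h^1(N,F)>0$, so $K+N$ is effective by Lemma~\ref{sub}(a). Thus
\[F^2\ge M^2+M\cdot N\ge M^2-M\cdot K=2h^0-2,\]
and $h^1\le k/2$. From now on assume $h^1(M)>0$.

We use Bertini's theorem in the form \cite[Lemma II.6]{H}: either $M^2>0$ and the general member of $|M|$ is integral, or $M=rC$ and $h^0=r+1$, where $|C|$ is a base point free pencil with integral general member.

In the first case let $\Gamma\in|M|$ be integral. Then $h^0(\Gamma,M)=h^0-1$ and $h^1(\Gamma,M)=h^1(M)$ are positive. The multiplication
\[H^0(M|_\Gamma)\times H^0(\omega_\Gamma(-M))\to H^0(\omega_\Gamma)\]
has no zero divisors, so $h^0(\Gamma,M)+h^1(\Gamma,M)\le p_a(\Gamma)+1$. With Riemann--Roch on $\Gamma$, this is Clifford's inequality $h^0-1\le M^2/2+1$. Since $M^2\le F^2$, we get $h^1\le k/2+1$.

In the second case let $\gamma=p_a(C)$. Then $h^1(M)=r\gamma$, so $\gamma\ge1$. Also $F^2\ge rF\cdot C$, so $h^1\le k/2$ if $F\cdot C\ge2$. If $F\cdot C=0$, then $F=\lambda C$ with $\lambda\ge r$ rational, by the Hodge index theorem. By hypothesis $k=\lambda(2\gamma-2)$ is then nonzero. So $k\ge2r$ and $h^1=r+k/2\le k$.

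There remains the case $F\cdot C=1$. Return to the $F$-minimal surface $X$. If the image of $C$ has positive square, the Hodge index theorem gives $F^2=1$, whence $r=1$ and $h^1=(k+1)/2$. Otherwise $|C|$ is already a fibration of $X$, and $F=rC+S+V$ with $S$ a section and $V\ge0$ vertical. Since $K+C$ is effective, $G=K+F$ is nef by Lemma~\ref{adj}(a). Now $G\cdot C=2\gamma-1$ and $G\cdot S=r-2+V\cdot S$, so
\[F^2+k=G\cdot F\ge2r\gamma-2+V\cdot S.\]
By \eqref{rr},
\[h^1\le k+1-r(\gamma-1)-\tfrac12V\cdot S\le k+1.\]
If $h^1=k+1$, then $\gamma=1$ and $V\cdot S=0$. In that event $V^2=F\cdot V\ge0$, so $V$ is proportional to $C$, and $V\cdot S=0$ forces $V=0$.
\end{proof}

Irregularity and base points will be treated together. In the next four lemmas, $F$ is nef and big, $X$ is $F$-minimal, and we are given a pair $(Z,e)$ of one of two kinds:
\begin{itemize}
\item $Z=\emptyset$, and $e$ is a nonzero linear form on $H^1(X,F)$;
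\item $Z=\{x\}$ with $x$ a base point of $|F|$, and $e$ is a linear form on $H^1(\cI_x(F))$ that is nonzero on the image of the coboundary $F|_x\to H^1(\cI_x(F))$.
\end{itemize}
Put
\[z=\operatorname{length}Z,\qquad m=k+z,\qquad G=K+F.\]
Nef classes on $\PP^2$ and on Hirzebruch surfaces are regular and base point free, so $G$ is nef by Lemma~\ref{adj}(a). By duality $e$ defines a nonsplit extension
\begin{equation}\label{ext}
0\to K\to\cE\to\cI_Z(F)\to0,\qquad c_1(\cE)=G,\quad c_2(\cE)=m .
\end{equation}
Serre's criterion says that an extension of $\cI_x(F)$ by $K$ is locally free precisely when its class is nonzero on the image of that coboundary; see the proof of \cite[Theorem 5.1.1]{HL}. So $\cE$ is a vector bundle.

We say that a curve $A_0\supseteq Z$ \emph{carries} $e$ if $e$ vanishes on the image of $H^1(F-A_0)\to H^1(\cI_Z(F))$. Equivalently, the inclusion $F-A_0\to\cI_Z(F)$ lifts to $\cE$.

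Suppose that $A_0$ carries $e$. If $z=0$, then $e$ comes from a form on $H^1(A_0,F)$. If $z=1$, then $x$ is a base point of $F|_{A_0}$. Indeed, for a section $\sigma$ of $F|_{A_0}$, the coboundary of $\sigma$ in $H^1(F-A_0)$ maps to the coboundary of $\sigma(x)$. So Lemma~\ref{sub}(a) or (b) supplies a subcurve $A\le A_0$, which we call a \emph{core} of $A_0$. A core is admissible, and
\begin{equation}\label{core}
F\cdot A\le P_A\cdot A+z,\qquad\text{so that}\qquad (F-A)\cdot P_A\le m
\end{equation}
by \eqref{basic}. If $z=0$, the core is $F$-special and still carries $e$.

\begin{lemma}\label{carry}
Suppose that $G^2-4m\ge-2$, and let $H\ne0$ be nef with $K\cdot H\le0$. Then $e$ is carried by a curve $A_0$ such that $T=G-2(K+A_0)$ satisfies
\[T\cdot H\ge0,\qquad T^2\ge G^2-4m.\]
If $T=0$ and $G^2=4m$, then $F-K=2A_0$, and $Z$ is the scheme-theoretic intersection of two members of $|A_0|$.
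\end{lemma}

\begin{proof}
Take $M\subset\cE$ as in Lemma~\ref{bog}. It does not lie in $K$, since that would give $(2M-G)\cdot H\le(K-F)\cdot H<0$. So $M$ injects into $\cI_Z(F)$, and $M=F-A_0$ for an effective divisor $A_0\supseteq Z$. As \eqref{ext} does not split, $A_0\ne0$. Thus $A_0$ carries $e$, and $T=2M-G$.

If $T=0$ and $G^2=4m$, then $Q$ is empty and $\cE$ is an extension of $M$ by $M$. This splits, because $h^1(\cO_X)=0$. Hence $\cE(-K)\cong\cO_X(A_0)^{\oplus2}$, and by \eqref{ext} this bundle has a section with zero scheme $Z$.
\end{proof}

Taking $H$ ample, we can make $T$ pseudo-effective if $G^2\ge4m$, and big if $G^2>4m$. Both properties persist when $A_0$ is replaced by a subcurve. The next estimate is the source of the thresholds.

\begin{lemma}\label{num}
Let $A$ be a core for which $G-2(K+A)$ is big, and suppose that $p=P_A^2>0$. Then $p<m$ and $F^2-z\le(m+2)^2$.
\end{lemma}

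\begin{proof}
Write $P=P_A$ and $t=-K\cdot P$. Then $A\cdot P=p+t\ge0$. Since $(F-K-2A)\cdot P>0$, we get from \eqref{core}
\begin{equation}\label{two}
2p+t<F\cdot P\le m+p+t .
\end{equation}
In particular $p<m$.

Let $\rho:X\to W$ be a $P$-minimal model. Write $F=\rho^*F_W-\sum a_iE_i$, where the $E_i$ are the total transforms of the exceptional curves. Then
\[F^2+k=F_W\cdot(F_W+K_W)-\sum a_i(a_i-1)\le(F_W+\tfrac12K_W)^2-\tfrac14K_W^2 .\]
The class $F_W+\frac12K_W$ meets $P$ in $F\cdot P-t/2$, which is positive by \eqref{two}. The Hodge index theorem and \eqref{two} now give
\begin{equation}\label{hodge}
(F^2-z)+m\le\frac{(m+p+t/2)^2}{p}-\frac{K_W^2}{4}.
\end{equation}
By Lemma~\ref{adj}(b), $p_a(P)=1+(p-t)/2\ge0$.

Suppose that $p_a(P)\ge1$. Then $-p\le t\le p$. Also $K_W+P$ is nef, so $K_W^2\ge2t-p$. After this substitution, the right side of \eqref{hodge} is an increasing function of $t$ on $[-p,p]$. Its value at $t=p$ is $m^2/p+3m+2p$. Hence $F^2-z\le m^2+4m$.

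Suppose that $p_a(P)=0$. Then $t=p+2$ and $K_W^2\ge8$, so
\[F^2-z\le\frac{(m+1)^2}{p}+\frac{9p}{4}+2m+1=(m+2)^2+\frac14-(p-1)\Bigl(\frac{(m+1)^2}{p}-\frac94\Bigr).\]
The subtracted term is nonnegative, because $(m+1)^2\ge4m>4p$. As $F^2-z$ is an integer, the lemma follows.
\end{proof}

\begin{lemma}\label{range}
Suppose that $m\le0$ or $F^2-z>(m+2)^2$. If $G^2=0$, then $|F|$ is nonempty and every $A_0\in|F|$ carries $e$. If $G^2>0$, then $e$ is carried by a curve $A_0$ with $G-2(K+A_0)$ big. In both cases every core $A$ of $A_0$ is nearly anticanonical, and $m\ge0$.
\end{lemma}

\begin{proof}
The hypothesis implies $F^2>k$, so $F$ is effective. Suppose that $G^2=0$. Any $A_0\in|F|$ contains $Z$, and it carries $e$ because $h^1(\cO_X)=0$. For $A\le A_0$ the class $G-(K+A)$ is effective, so $K+A$ is not big.

Suppose that $G^2>0$. We claim that $G^2>4m$, and may assume $m\ge1$. Since $p_a(G)\ge0$ by Lemma~\ref{adj}(b),
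\[1+(F^2+k)/2=\chi(G)=G^2+2-p_a(G)\le G^2+2 .\]
By hypothesis $F^2+k>m^2+5m+4$, and both sides are even. Therefore
\[G^2\ge(m^2+5m+4)/2>4m,\]
as claimed. Lemma~\ref{carry} now gives $A_0$, and Lemma~\ref{num} shows that $P_A^2=0$.

Finally, $F-A$ is effective in the first case. In the second it is the sum of the big class $G-2(K+A)$ and the effective class $K+A$. So $m\ge(F-A)\cdot P_A\ge0$ by \eqref{core}.
\end{proof}

For $m=1$ we can also handle the values of $F^2$ below the threshold.

\begin{lemma}\label{one}
Suppose that $m=1$. Then either $e$ is carried by a curve with a nearly anticanonical core, or $F-K=2B$ and $Z$ is the scheme-theoretic intersection of two members of $|B|$.
\end{lemma}

\begin{proof}
Here $F^2\ge k$, so $F$ is effective. If $G^2=0$, argue as in Lemma~\ref{range}. If $G^2>4$, use Lemmas~\ref{carry} and~\ref{num}, noting that $0<p<m$ is impossible. So let $1\le G^2\le4$.

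We have $K^2<0$. For $k=0$ this follows from the Hodge index theorem, and for $k=1$ from $0=h^0(-K)\ge K^2+1$. Hence $K\cdot G=k+K^2\le0$.

If $G^2\ge2$, apply Lemma~\ref{carry} with $H=G$, and let $A$ be a core of $A_0$. Suppose that $P_A^2\ge1$. The Hodge index theorem gives
\[2\sqrt{G^2}\le2P_A\cdot G\le2(K+A_0)\cdot G=G^2-T\cdot G\le G^2.\]
So $G^2=4$ and $T\cdot G=0$. As $T^2\ge0$, this forces $T=0$, and Lemma~\ref{carry} gives the second alternative.

If $G^2=1$, put $t=-K\cdot G$. This number is odd and nonnegative, and $p_a(G)\ge0$, so $t$ is $1$ or $3$. If $t=1$, put $M=G$. If $t=3$, then Lemma~\ref{adj}(b) shows that $G$ is the pullback of a line under a birational morphism $X\to\PP^2$. (Among Hirzebruch surfaces, a nef class of square one occurs only on the blowing up of the plane, as the pullback of a line.) The morphism is not an isomorphism, since $K^2<0$. Let $M$ be the total transform of its first exceptional curve. In both cases
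\[\chi(\cE(-M))=(3+t)/2+M^2-M\cdot(G-K)=1 .\]
By duality and $\cE^\vee\cong\cE(-G)$, there is a nonzero map $M'\to\cE$ with $M'=M$ or $M'=G-M-K$. Since $M'\cdot G\ge0>K\cdot G$, it does not factor through $K$. Thus $M'=F-A_0$ for a curve $A_0$ carrying $e$, and $K+A_0$ is $G-M$ or $M+K$. The former is zero or a ruling, and the latter meets $G$ nonpositively. So $K+A_0$ is not big, and any core is nearly anticanonical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) is Lemma~\ref{bound}. For the rest, let $F$ be big. If $A$ is nearly anticanonical, then $K+A-F$ is not effective, so $h^2(F-A)=0$. Consequently
\begin{equation}\label{onto}
H^1(X,F)\to H^1(A,F)\quad\text{is surjective.}
\end{equation}

(b) By \eqref{onto} it suffices, when $h^1(X,F)>0$, to find one $F$-special nearly anticanonical curve that carries every form on $H^1(X,F)$. The forms carried by a given curve make up a linear subspace, and the ground field is infinite. It is thus enough to show that the cores supplied by Lemma~\ref{range}, as $e$ varies, can be taken from a finite set.

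If $G^2=0$, use the same $A_0\in|F|$ for all $e$. If $G^2>0$, each core $A$ has $F-K-2A$ big. This bounds the degree of $A$ with respect to an ample class, so only finitely many classes occur. Moreover $F-K-A$ is big, and it is nonpositive on each component of $A$ because $A$ is $F$-special. So no nonzero nef divisor is supported on $A$. Hence $|A|$ has no moving part, and $A$ is determined by its class.

(c) In case (i), $x$ is plainly a base point. In case (ii), the Koszul complex of the two curves is a locally free extension of $\cI_x(F)$ by $K$, so $x$ is a base point by Serre's criterion. Conversely, let $x$ be a base point, so that $m=k+1$. Apply Lemma~\ref{one} if $k=0$, and Lemma~\ref{range} otherwise. The latter also gives $k\ge-1$.

(d) If $|F-K|$ has a disconnected member $D$, then
\[h^1(X,F)=h^1(X,-D)=h^0(\cO_D)-1>0.\]

Next suppose that $h^1(X,F)>0$. Since $G^2\ge0=4m$, Lemma~\ref{carry} with $H$ ample gives an $F$-special core $A$ for which $G-2(K+A)$ is pseudo-effective, and big if $G^2>0$. This $A$ is nearly anticanonical: use Lemma~\ref{num} if $G^2>0$, and the fact that $G$ is not big otherwise. As in Lemma~\ref{range}, $F-A$ is pseudo-effective. So \eqref{basic} gives
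\[0\le(F-A)\cdot P_A=-F\cdot R_A-\operatorname{length}\xi .\]
Hence $\xi=0$, and $R_A=0$ by minimality. Thus $K+A=P_A$, the class $F-P_A$ is trivial on $A$, and $F\cdot P_A=A\cdot P_A$.

Type (I) gives (i). Type (II) would give $F\cdot P_A=0$, which is impossible as $F$ is big. In type (III) we get $F\cdot C=2$. The nef class $G$ is then orthogonal to $C$, so $G=nC$ with $n=F^2/2$. Since $(n-2s)C$ is pseudo-effective, (ii) holds.

Now assume (i) or (ii), and put $P=K+A$. The class $F-P-A$ is regular. Indeed, in case (ii) it is $(n-2s)C$. In case (i) it is $G$, which is nef because $p_a(F)\geq1$, and which is regular by (a) because $K\cdot G=K^2<0$. So a trivializing section of $(F-P)|_A$ lifts to $X$. It defines a curve $B\in|F-P|$ disjoint from $A$, and $A+B$ is a disconnected member of $|F-K|$.

Finally consider (ii). The class $F-A=(n-s)C$ is regular and base point free, and $F|_A\cong sC|_A$ is globally generated. So $|F|$ is base point free. Suppose that $-K$ were pseudo-effective. Its Zariski positive part would be orthogonal to $F$, hence zero. Then $-K$ would be an effective $\mathbf Q$-divisor with components orthogonal to $F$, and some component $\Gamma$ would have $C\cdot\Gamma>0$. From $F=A+(n-s)C=B+sC$ we would get $A\cdot\Gamma<0$ and $B\cdot\Gamma<0$, although $A$ and $B$ are disjoint.

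(e) Necessity is Lemma~\ref{one} with $Z=\emptyset$. Sufficiency follows from \eqref{onto} in the first case, and from the disconnected member of $|F-K|$ in the second.
\end{proof}

The thresholds are attained by complete intersections, as one might expect from \cite{EP}.

\begin{example}\label{sharp}
Let $m\ge1$ and $z\in\{0,1\}$. Take smooth plane curves of degrees $4$ and $m+3$ meeting transversally. Let $Z$ consist of $z$ of their $4(m+3)$ common points, and let $X$ be the blowing up of the others. Let $A_1,A_2$ be the proper transforms of the two curves, and $H$ the pullback of a line. Put
\[F=K+A_1+A_2=(m+4)H-\sum E_i.\]
Then $k=m-z$ and $F^2=(m+2)^2+z$. Since $A_2$ is nef and $F=H+A_2$, Nakai's criterion shows that $F$ is ample. The Koszul complex is
\[0\to K\to(K+A_1)\oplus(K+A_2)\to\cI_Z(F)\to0,\]
with $K+A_1=H$ and $K+A_2=mH$. So $h^1(\cI_Z(F))=1$, and $Z$ is a base point if $z=1$. Let $e$ be the class of this extension.

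Suppose that a nearly anticanonical curve $A$ has $h^1(A,F)>0$ (if $z=0$), or has $Z$ as a base point of $F|_A$ (if $z=1$). Then the quotient of $\cI_Z(F)$ by $F-A$ has nonzero $H^1$. Since $h^2(F-A)=0$, the line $H^1(\cI_Z(F))$ maps isomorphically onto that group, so $A$ carries $e$. Hence $F-A$ maps nontrivially to some $K+A_i$, and $A-A_1$ or $A-A_2$ is effective. This makes $K+A$ big, a contradiction.

Thus the criterion of Theorem~\ref{main}(b) fails at $F^2=(k+2)^2$, and that of (c) fails at $F^2=(k+3)^2+1$, for every $k\ge1$. Taking $m=1$ shows that the alternatives with $F-K=2B$ in (c) and (e) cannot be omitted.
\end{example}

\begin{proof}[Proof of Theorem~\ref{intro}]
The bound is Theorem~\ref{main}(a), applied on an $F$-minimal model. The sharpness assertions follow from the first family of this section and from Example~\ref{sharp}.

Theorem~\ref{main}(b) gives the curve $A$ on the minimal model, and it remains to lift $A$ through the blowing up $\sigma$ of a point $q$, with exceptional curve $E$. If $q\notin A$, keep $A$. If $q\in A$, take $A'=\sigma^*A-E$. Its adjoint class is $\sigma^*(K+A)$, so $A'$ is nearly anticanonical. From $R\sigma_*\cO(E)=\cO$ we get $R\sigma_*\cO_{A'}=\cO_A$, whence $h^1(A',\sigma^*F)=h^1(A,F)$.
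\end{proof}

\begin{remark}
Two things are left undetermined. First, Theorem~\ref{main}(c) gives the base points and fixed components, but not their multiplicities. Second, at or below the thresholds we have not classified the irregular classes with $k\ge2$ or with $k=1$ and $F^2=0$, nor the base loci with $k\ge1$. The bound (a) still applies to all of these. They also occur only in bounded Picard number: on an $F$-minimal surface with $k>0$ the class $K+F$ is nef, so the Picard number $10-K^2$ is at most $10+2k+F^2$.
\end{remark}

\end{document}
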